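\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZR}{\mathcal{Z}_{\mathbb{R}}}
\newcommand{\ZP}{\mathcal{Z}^{+}}

\begin{document}

\title[Sums of non-negative arithmetic functions]{Optimal bounds for sums of non-negative arithmetic functions by integration around a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(s)=\sum_n a_n n^{-s}$ have non-negative coefficients. Chirre and Helfgott have shown how to estimate $\sum_{n\le x}a_n n^{-\sigma}$ from the poles of $A(s)$ up to a height $T$, with a sharp leading error term.

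We give a short, self-contained proof of their theorem, with the same weights and constants, for all real $\sigma$ at once. We subtract a partial sum from $A(s)$ and apply the residue theorem in the strip $0\le\Im s\le T$. Non-negativity enters through the triangle inequality, which compares the two edges of the strip. We need no Fourier analysis, no Tauberian theorem and no result on extremal functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic problem}
A classical explicit formula expresses $\sum_{n\le x}a_n$ in terms of all the poles of $A(s)=\sum_n a_nn^{-s}$. A computation, however, can only locate poles up to some height $T$. The standard example is $a_n=\Lambda(n)$, where $A(s)=-\zeta'(s)/\zeta(s)$ and $T$ is the height to which the zeros of $\zeta(s)$ have been computed.

For $a_n\ge0$, Chirre and Helfgott \cite{CH} found upper and lower bounds that involve no pole above height $T$. They showed that the leading terms cannot be improved, and deduced strong explicit estimates for the primes. Our purpose is to reach their main theorem by a more direct route.

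\subsection{Results}
We recall some terminology from \cite{CH}. Fix $T>0$. A \emph{ladder} is a set
\[
S=((-\infty,1]\pm iT)\cup\bigcup_{m\ge0}(\sigma_m+i[-T,T]),\qquad \sigma_0=1,\quad \sigma_m\to-\infty;
\]
we call its vertical segments \emph{rungs}. A sum over poles $\rho$ always means the limit, as $m\to\infty$, of its part with $\Re\rho>\sigma_m$. A path is \emph{admissible} if it meets each vertical strip of width $1$ in finitely many smooth arcs, whose total length is bounded independently of the strip. Put $R_{1/4}=(-\infty,1]+i[0,T/4]$.

For $\sigma\in\R$, the weights are
\[
\theta_\sigma(s)=1-\frac{s-\sigma}{iT},\qquad
\omega_\sigma(s)=\theta_\sigma(1+iT)\cot\pi\theta_\sigma(1+iT)-\theta_\sigma(s)\cot\pi\theta_\sigma(s).
\]
They are called $\theta_{T,\sigma}$ and $\omega^+_{T,\sigma}$ in \cite{CH}.

\begin{theorem}[{Chirre--Helfgott \cite[Thm.~1.1]{CH}}]\label{thm:main}
Let $T>0$, and let $A(s)=\sum_n a_nn^{-s}$, with all $a_n\ge0$, converge for $\Re s>1$ and continue meromorphically to $\mathbb C$. Suppose that
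\begin{enumerate}
\item[(i)] the only pole of $A$ on $1+i[-T,T]$ is a simple pole at $s=1$;
\item[(ii)] away from $s=1$, the function $A(s)T^s$ is regular and bounded on a ladder $S$ and on an admissible path $\cC\subset R_{1/4}$ from $1$ to $\Re s=-\infty$;
\item[(iii)] $\cC$ passes above the other real poles of $A$, and below all poles with $\Im\rho>0$.
\end{enumerate}
Let $\ZR$ be the set of real poles of $A$, and $\ZP$ the set of its poles with $0<\Im\rho<T$. Write $\alpha=\Res_{s=1}A(s)$ and $F(s)=A(s)-\alpha/(s-1)$.

Then, for all $\sigma\in\R$ and $x>T$,
\begin{equation}\label{eq:main}
\begin{aligned}
x^{\sigma-1}\sum_{n\le x}\frac{a_n}{n^\sigma}
&=\frac\pi T\sum_{\rho\in\ZR\cup\{\sigma\}}\Res_{s=\rho}\,\coth\frac{\pi(s-\sigma)}T\,A(s)x^{s-1}\\
&\quad+\frac{2\pi}T\,\Im\sum_{\rho\in\ZP}\Res_{s=\rho}\,\omega_\sigma(s)A(s)x^{s-1}\\
&\quad+O^*\Bigg(\frac\pi T\sum_{\rho\in\ZR}\Res_{s=\rho}A(s)x^{s-1}
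+\frac{2\pi}T\,\Re\sum_{\rho\in\ZP}\Res_{s=\rho}\,\theta_1(s)A(s)x^{s-1}+\frac{2I}{T^2}\Bigg).
\end{aligned}
\end{equation}
Here
\begin{equation}\label{eq:I}
I=\int_0^\infty t\,|F(1-t+iT)|\,x^{-t}\,dt+\left|\int_{\cC}\Phi(s)F(s)x^{s-1}\,ds\right|
\end{equation}
for some function $\Phi$ that is holomorphic near $R_{1/4}$, vanishes at $1$, satisfies $|\Phi'|\le1$ on $R_{1/4}$, and is real and of constant sign on $(-\infty,1)$.
\end{theorem}

We have made two points in the statement explicit. First, both $S$ and $\cC$ contain the pole $s=1$, whence the words ``away from $s=1$''. Second, in \cite{CH} the terms with $\rho\in\ZP$ are written as $\omega_\sigma(\rho)x^{\rho-1}\Res_{s=\rho}A(s)$, and likewise for $\theta_1$. That form agrees with ours at simple poles, such as those of $-\zeta'/\zeta$. At multiple poles, the weight and $x^{s-1}$ must stay inside the residue (\S\ref{subs:multiple}).

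\subsection{Context and methods}
\subsubsection{Existing proofs}
The proof in \cite[\S\S2, 4--6]{CH} has four stages. A smoothed Perron formula is proved by Fourier analysis and brought to the line $\Re s=1$, with the help of the Hardy--Littlewood Tauberian theorem. The smoothing is then chosen to be Graham and Vaaler's majorant or minorant of a truncated exponential \cite{GV}, whose Fourier transform is computed using \cite{CL} and \cite{Va}. Next, the contour is shifted to the left in pieces, a step that has a precedent in \cite{RR}. Finally, the cases $\sigma<1$ and $\sigma>1$ are assembled separately, and $\sigma=1$ is obtained as a limit.

The only simplification known to us is in the blueprint of the formalization project \cite{PNT}, which we cite from memory. There, the majorant and minorant properties are checked directly, by shifting contours in the Fourier integral and using the monotonicity of $t(\coth\frac t2\pm1)$. That makes the second stage elementary and leaves the others in place. We use the same monotonicity, but we form no smoothed sum, construct no majorant, and never integrate along $\Re s=1$.

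\subsubsection{Strategy}
Let $D(s)$ be $x^{s-1}$ times the tail $\sum_{n>x}a_nn^{-s}$, continued meromorphically. For real $r>1$ we have $|D(r+iT)|\le D(r)$. For $r<1$, the same inequality holds for $-D$, once we set aside the term $F(s)x^{s-1}$. So, if $\Phi$ is real on $\R$ and changes sign only at $1$, the expression
\[
\int_{-\infty}^\infty\Phi(r)\bigl(D(r)-\Re D(r+iT)\bigr)\,dr
\]
has a known sign, up to terms involving $F$. (We ignore real poles for the moment.)

Suppose now that $\Phi(r-iT)$ has real part $\Phi(r)$. Then our expression is the real part of the integral of $\Phi(s-iT)D(s)$ around the strip $0\le\Im s\le T$, and so it is a sum of residues. The functions $1$, $s$ and $(s-\sigma)\coth\frac{\pi(s-\sigma)}T$ all have this property, and we take a linear combination of them. The translate of the third has a pole at $\sigma$, and that pole picks out the sum we want.

The weights that result are those of \cite{CH}, and thus go back to \cite{GV}. The idea of treating a tail on the right and a partial sum on the left, with a weight that vanishes where the contour crosses the line of convergence, is the one in Newman's proof of the prime number theorem \cite{Ne}. Korevaar \cite{Ko} adapted Newman's method to the Wiener--Ikehara theorem. What we add is the use of the whole strip, whose two edges can be compared point by point.

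\subsection{Structure of the paper}
In \S\ref{sec:weights} we prove what we need about the weights. We apply the residue theorem in \S\ref{sec:strip}, and use non-negativity to finish the proof in \S\ref{sec:proof}. The remarks in \S\ref{sec:final} are not part of the proof.

\subsection{Notation}
A term $O^*(R)$ is at most $R$ in absolute value. The variable $r$ is real, and removable singularities are always filled in. A formula containing $\pm$ holds with the upper sign throughout and with the lower sign throughout. We write $\overline{\cC}$ for the mirror image of a path $\cC$ in the real axis. From now on $A$, $T$ and $\sigma$ are as in Theorem~\ref{thm:main}; note that $A(\overline s)=\overline{A(s)}$.

\section{The weights and their properties}\label{sec:weights}

The bound by $1$ in the next lemma is obtained in \cite[Lemma 4.2]{CH} from the Phragm\'en--Lindel\"of principle. It also follows from a telescoping series.

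\begin{lemma}\label{lem:coth}
If $|\Im u|\le\pi/4$, then $|(u\coth u)'|\le|\tanh u|\le1$.
\end{lemma}

\begin{proof}
By continuity, we may assume $u\ne0$ and $|\Im u|<\pi/4$. Then $\Re e^{2u}>0$, so $\tau=\tanh u$ satisfies $0<|\tau|<1$, and $u=\frac12\log\frac{1+\tau}{1-\tau}=\sum_{j\ge0}\frac{\tau^{2j+1}}{2j+1}$. Hence
\[
(u\coth u)'=\frac1\tau+u-\frac u{\tau^2}
=\sum_{j\ge0}\left(\frac1{2j+1}-\frac1{2j+3}\right)\tau^{2j+1}.
\]
The coefficients are positive and add up to $1$.
\end{proof}

Define
\begin{align*}
h(s)&=\frac{s-\sigma}2\coth\frac{\pi(s-\sigma)}T,&
\Phi_\pm(s)&=h(s)-h(1)\pm\frac{s-1}2,\\
K_\pm(s)&=\coth\frac{\pi(s-\sigma)}T\pm1,&
w_\pm(s)&=\omega_\sigma(s)\pm i\theta_1(s).
\end{align*}

\begin{lemma}\label{lem:weights}
\emph{(a)} The function $\Phi_\pm$ is holomorphic for $|\Im s|<T$, vanishes at $1$, and satisfies $|\Phi_\pm'(s)|\le1$ for $|\Im s|\le T/4$. Moreover, $\pm\Phi_\pm(r)$ is real and has the sign of $r-1$.

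\emph{(b)} We have
\begin{equation}\label{eq:shift}
w_\pm(s)=-\frac2T\Phi_\pm(s-iT)=iK_\pm(s)-\frac2T\Phi_\pm(s).
\end{equation}
In particular, the only pole of $w_\pm$ with $0\le\Im s\le T$ is at $s=\sigma$.
\end{lemma}

\begin{proof}
(a) For $u=\pi(s-\sigma)/T$, we have $h(s)=\frac T{2\pi}u\coth u$, which is holomorphic for $|\Im u|<\pi$, and $\Phi_\pm'(s)=\frac12((u\coth u)'\pm1)$. Lemma~\ref{lem:coth} gives the bound on $\Phi_\pm'$. For real $u$ we have $|\tanh u|<1$, so the same lemma gives $\pm\Phi_\pm'>0$ on $\R$.

(b) Since $s-iT-\sigma=-iT\theta_\sigma(s)$, we have $h(s-iT)=\frac T2\theta_\sigma(s)\cot\pi\theta_\sigma(s)$. Subtracting the value at $s=1+iT$, we get $h(s-iT)-h(1)=-\frac T2\omega_\sigma(s)$. Together with $s-iT-1=-iT\theta_1(s)$, this gives the first equality. Since $\coth$ has period $\pi i$, we have $\Phi_\pm(s-iT)=\Phi_\pm(s)-\frac{iT}2K_\pm(s)$, which is the second.
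\end{proof}

Observe also that all our weights are holomorphic and $O(1+|s|)$ for $|\Re s-\sigma|\ge1$, because $\coth\frac{\pi(s-\sigma)}T$ is bounded there.

\section{Integrating around the strip}\label{sec:strip}

Let us first check that the sums in the theorem make sense. By hypothesis (ii),
\begin{equation}\label{eq:decay}
|A(s)x^{s}|\ll(x/T)^{\Re s}\qquad\text{for $s\in S\cup\cC\cup\overline{\cC}$ with $\Re s\le0$.}
\end{equation}

\begin{lemma}\label{lem:conv}
The four sums over $\rho$ in \eqref{eq:main} converge for $x>T$, and are continuous in $x$.
\end{lemma}

\begin{proof}
Take two rungs, at $\sigma_k<\sigma_m<\min(-1,\sigma-1)$. Between them, the real poles are enclosed by $\cC$ and $\overline{\cC}$, and the poles in $\ZP$ by $\cC$ and $\R+iT$. In each sum, the terms with $\sigma_k<\Re\rho<\sigma_m$ therefore add up to an integral over pieces of these paths and of the two rungs. By \eqref{eq:decay} and admissibility, that integral is $O(|\sigma_m|(x/T)^{\sigma_m})$, locally uniformly in $x>T$. So the sums converge locally uniformly.
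\end{proof}

We combine the four sums into two quantities:
\begin{equation}\label{eq:M}
M_\pm(x)=\frac\pi T\sum_{\rho\in\ZR\cup\{\sigma\}}\Res_{s=\rho}K_\pm(s)A(s)x^{s-1}
+\frac{2\pi}T\,\Im\sum_{\rho\in\ZP}\Res_{s=\rho}w_\pm(s)A(s)x^{s-1}.
\end{equation}
By the definitions of $K_\pm$ and $w_\pm$, this is the main term of \eqref{eq:main}, plus or minus the first two terms inside $O^*$. Now let
\[
P(s)=x^{s-1}\sum_{n\le x}a_nn^{-s},\qquad D(s)=A(s)x^{s-1}-P(s).
\]
Then \eqref{eq:main} says exactly that
\begin{equation}\label{eq:goal}
M_-(x)-\frac{2I}{T^2}\le P(\sigma)\le M_+(x)+\frac{2I}{T^2}.
\end{equation}

\begin{proposition}\label{prop:strip}
Let $x>T$ not be an integer. Let $\Gamma$ be the path that follows $\cC$ backwards to $1$, and then follows the real axis to $+\infty$. Then
\begin{equation}\label{eq:strip}
M_\pm(x)-P(\sigma)=\frac2{T^2}\,\Re\left(\int_\Gamma\Phi_\pm(s)D(s)\,ds-\int_{-\infty}^\infty\Phi_\pm(r)D(r+iT)\,dr\right).
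\end{equation}
\end{proposition}

\begin{proof}
For $\Re s>1$ we have $D(s)=x^{-1}\sum_{n>x}a_n(x/n)^s$, which decays exponentially as $\Re s\to+\infty$. Since $x$ is not an integer, $P(s)$ decays exponentially as $\Re s\to-\infty$; by \eqref{eq:decay}, so does $D(s)$ on $S\cup\cC\cup\overline{\cC}$. Thus we may use the residue theorem on the unbounded regions below: cut them off at $\Re s=\sigma_m$ and $\Re s=m$, and let $m\to\infty$.

The function $\Phi_\pm D$ is regular on $\Gamma$, since the zero of $\Phi_\pm$ at $1$ cancels the simple pole. Without changing \eqref{eq:strip}, we may therefore indent $\Gamma$ slightly, so that it passes above $1$ and $\sigma$ and stays below $\ZP$.

The poles of $K_\pm D$ between $\overline\Gamma$ and $\Gamma$ are its real poles. Its integrals over these two paths are complex conjugates, so the residue theorem gives
\begin{equation}\label{eq:real}
\pi\sum_{\rho\in\ZR\cup\{\sigma\}}\Res_{s=\rho}K_\pm D=-\Im\int_\Gamma K_\pm D\,ds.
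\end{equation}
Between $\Gamma$ and $\R+iT$, we apply the residue theorem to $w_\pm D$. We use the second expression for $w_\pm$ in \eqref{eq:shift} on the lower edge, and the first on the upper edge:
\[
2\pi i\sum_{\rho\in\ZP}\Res_{s=\rho}w_\pm D
=i\int_\Gamma K_\pm D\,ds-\frac2T\left(\int_\Gamma\Phi_\pm D\,ds-\int_{-\infty}^\infty\Phi_\pm(r)D(r+iT)\,dr\right).
\]
Take real parts, insert \eqref{eq:real}, and divide by $T$. We find that the right side of \eqref{eq:strip} equals
\[
\frac\pi T\sum_{\rho\in\ZR\cup\{\sigma\}}\Res_{s=\rho}K_\pm D+\frac{2\pi}T\,\Im\sum_{\rho\in\ZP}\Res_{s=\rho}w_\pm D.
\]
The part $A(s)x^{s-1}$ of $D(s)$ contributes $M_\pm(x)$. The part $-P(s)$ is entire, so it contributes only through the pole of $K_\pm$ at $\sigma$. That pole is simple with residue $T/\pi$, and gives $-P(\sigma)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to see that the right side of \eqref{eq:strip} has a definite sign, once we remove
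\[
E_\pm(x)=\int_{-\infty}^1\Phi_\pm(r)F(r+iT)x^{r-1+iT}\,dr+\int_{\cC}\Phi_\pm(s)F(s)x^{s-1}\,ds.
\]
Note that $\alpha>0$, since $\alpha\neq0$ and $A(r)\ge0$ for $r>1$.

\begin{proposition}\label{prop:sign}
For all $x>\max(1,T)$,
\[
M_-(x)+\frac2{T^2}\Re E_-(x)\le x^{\sigma-1}\sum_{n\le x}\frac{a_n}{n^\sigma}\le M_+(x)+\frac2{T^2}\Re E_+(x).
\]
\end{proposition}

\begin{proof}
The outer expressions are continuous in $x$, by Lemma~\ref{lem:conv} and by \eqref{eq:decay} with dominated convergence. The middle one, which is $P(\sigma)$, is continuous from the right. So we may assume that $x$ is not an integer, and apply Proposition~\ref{prop:strip}.

Split both integrals in \eqref{eq:strip} at $1$. On the left parts, write
\[
D(s)=F(s)x^{s-1}-Q(s),\qquad Q(s)=P(s)+\frac{\alpha x^{s-1}}{1-s}.
\]
The function $\Phi_\pm Q$ is holomorphic for $|\Im s|<T$ and, as $x>1$, decays exponentially there when $\Re s\to-\infty$. Its integral can thus be moved from $\cC$ to the real axis. Using the sign of $\Phi_\pm$ from Lemma~\ref{lem:weights}(a), we obtain
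\begin{equation}\label{eq:exact}
\begin{aligned}
\pm\left(\frac{T^2}2\bigl(M_\pm(x)-P(\sigma)\bigr)+\Re E_\pm(x)\right)
&=\int_{-\infty}^1|\Phi_\pm(r)|\bigl(Q(r)-\Re Q(r+iT)\bigr)\,dr\\
&\quad+\int_1^\infty|\Phi_\pm(r)|\bigl(D(r)-\Re D(r+iT)\bigr)\,dr.
\end{aligned}
\end{equation}
Since $a_n\ge0$ and $\alpha>0$, the triangle inequality gives
\[
|Q(r+iT)|\le Q(r)\quad\text{for $r<1$},\qquad |D(r+iT)|\le D(r)\quad\text{for $r>1$}.
\]
Hence the right side of \eqref{eq:exact} is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $x>1$. Of the two functions $\Phi_+$ and $\Phi_-$, take as $\Phi$ the one that gives the larger value in \eqref{eq:I}. By Lemma~\ref{lem:weights}(a), it has the required properties, and $|\Phi_\pm(1-t)|\le t$ for $t\ge0$. Thus $|E_\pm(x)|\le I$ for both signs, and Proposition~\ref{prop:sign} gives \eqref{eq:goal}.

If instead $T<x\le1$, then $A(1-t+iT)\ll T^t$ decays exponentially, so $t|F(1-t+iT)|\to\alpha>0$ as $t\to\infty$. Then $I=\infty$, and there is nothing to prove.
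\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Relation to extremal functions}
Identity \eqref{eq:exact} shows what is lost in Proposition~\ref{prop:sign}. The contribution of $a_n$ to its right side is
\[
\frac{2a_n}n\,\sin^2\!\left(\frac T2\log\frac xn\right)\int|\Phi_\pm(r)|\left(\frac xn\right)^{r-1}dr,
\]
where $r$ runs over $(-\infty,1)$ if $n<x$ and over $(1,\infty)$ if $n>x$. A squared sine times a Laplace transform is the familiar shape of the error in one-sided approximation of Beurling--Selberg type; compare \cite{GV}, \cite{HV} and \cite{CL}. The sine vanishes when $T\log(x/n)\in2\pi\mathbb Z$. This fits with the examples showing sharpness in \cite[Prop.~3.1]{CH}, whose mass is concentrated near such a geometric progression.

\subsection{Multiple poles}\label{subs:multiple}
Our proof puts no restriction on the order of the poles other than $s=1$. Let us show that, in this generality, one cannot take the weights and $x^{s-1}$ out of the residues at $\ZP$. Let $T=10$, $\sigma=0$, $0<\delta\le\frac12$ and
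\[
a_n=\Lambda(n)\bigl(1+e\delta n^{-\delta}\log n\cdot\cos\log n\bigr).
\]
Then $a_n\ge0$, because $ye^{1-y}\le1$. With $L=-\zeta'/\zeta$, we have
\[
A(s)=L(s)-\frac{e\delta}2\bigl(L'(s+\delta+i)+L'(s+\delta-i)\bigr).
\]
The non-trivial zeros of $\zeta$ have $|\Im\rho|>14$, so every pole in $\ZP$ is double, with residue $0$.

Take $\sigma_m=1-2m$, and let $\cC$ go straight from $1$ to $i/2$ and then horizontally. By the functional equation, $L$ and $L'$ are $O(\log(2+|s|))$ for $|\Im s|\le11$, at distance at least $\frac12$ from their poles. Hence the hypotheses of Theorem~\ref{thm:main} hold, and $I\to0$ as $x\to\infty$, uniformly in $\delta$ and $\Phi$.

Now let $x=e^{2\pi N}$ and $\delta=1/\log x$, with $N$ an integer tending to infinity. By the prime number theorem,
\[
\frac1x\sum_{n\le x}a_n\longrightarrow1+\int_0^1\cos\log v\,dv=\frac32.
\]
If each term with $\rho\in\ZP$ were a multiple of $\Res_{s=\rho}A(s)=0$, the upper bound in \eqref{eq:main} would tend to $\frac\pi{10}\left(\coth\frac\pi{10}+1\right)<1.35$, which is too small.

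\end{document}
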